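\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dl}{\,\frac{d\lambda}{2\pi i}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qedbox}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf Breathers, cusped multisoliton solutions and their peakon limit\\
for the Novikov equation on a constant background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\noindent We extend Matsuno's smooth $N$-soliton solution of the Novikov equation to a class which contains breathers, multiple-pole solutions and cusped solitons in arbitrary combination. The solutions are obtained from a least-squares problem for exponential polynomials. We prove that each of them is a global, single-valued, conservative weak solution. For Matsuno's formula with complex wave numbers, we find the necessary and sufficient condition for the tau-functions to have no real zeros: each wave number $k$ must either satisfy $3(\re k)^2-(\im k)^2<3$, or be real and greater than $2$ with a negative phase factor. We then show that the number of cusps is constant in time and is given by the negative index of a Hankel matrix. In particular, the class contains no smooth breather and no smooth multiple-pole solution. Last, we perform the peakon limit for any number of poles, real or complex and of any multiplicity. The limit is a peakon--antipeakon solution, and the convergence holds through its collisions.

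\section*{1. Introduction}

The Novikov equation
\[
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx}, \tag{1.1}
\]
arose in a symmetry classification of equations of Camassa--Holm (CH) type [1]. Hone and Wang [2] found its matrix Lax pair and its peakons. The multipeakon solution was computed in [3] and rewritten with Pfaffians in [4]. Kardell and Lundmark [5] studied peakon--antipeakon solutions, for which the eigenvalues may be complex or multiple. Chen, Chen and Liu [6] proved the existence and uniqueness of conservative weak solutions vanishing at infinity.

On a constant background $u_0>0$, Matsuno [7] constructed the $N$-soliton solution in parametric form. For $u_0=1$ it reads
\[
x=y+\tau+\tfrac12\ln\frac{g_1}{g_2}+{\rm const},\qquad t=\tau,\qquad u^2=x_\tau, \tag{1.2}
\]
where the tau-functions $g_1,g_2$ depend on wave numbers $0<k_j<1$ and on real phases. For $N=1$ he also obtained a singular soliton and carried out the peakon limit $u_0\to0$. Further smooth and nonsmooth solitons were given by Pan and Yi [8], and a Darboux construction by Wu, Li and Li [9]. The Riemann--Hilbert formalism [10] and the long-time analysis [11] concern smooth solutions with $m>0$. For the CH equation, the peakon limit of the smooth $N$-soliton solution is treated in [12, 13].

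Formula (1.2) solves (1.1) locally for complex parameters as well. It may then fail globally, because $x$ becomes infinite at a zero of $g_1$ or $g_2$. Even when this does not happen, one must decide whether the equation holds across the singularities. To our knowledge, these questions have not been answered for interacting waves.

The purpose of this paper is to answer them for every $N$, within a larger class which also allows multiple poles. Our starting point is to write $e^{2x}$ as a ratio of two Gram determinants, so that positivity is automatic. Gram determinants of this type, with the same reduction condition, were used for the Degasperis--Procesi equation by Feng, Maruno and Ohta [14], and the underlying transformation is the binary Darboux transformation of the CKP hierarchy [15]. A different distance formula, for the one-sided energy of strong solutions on zero background, appears in [16].

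This paper is organized as follows. In section 2, we introduce the Gram determinants and derive the identities which they satisfy. In section 3, we prove that they yield global conservative solutions (theorem 3.1). In section 4, we determine all the admissible complex parameters in (1.2) (theorem 4.1), count the cusps (theorem 4.2), describe the breather, and perform the peakon limit (theorem 4.3). Two conserved quantities are evaluated in section 5, and section 6 contains concluding remarks. The appendix identifies our determinants with $g_1$ and $g_2$.

\section*{2. Reciprocal transformation and Gram determinants}

\subsection*{\normalfont\it 2.1. Conservative solutions and reciprocal transformation}

If $u$ solves (1.1), then so does $u_0u(x,u_0^2t)$. We therefore put $u_0=1$ until section 4.4. For smooth $u$, the left-hand side of (1.1) equals
\[
(1-\partial_x^2)(u_t+u^2u_x)+\left(u^3+\tfrac32uu_x^2\right)_x+\tfrac12u_x^3 .
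\]

\head{Definition 2.1.} A continuous function $u$ on $\R^2$ with $u_x\in L^4_{\rm loc}$ is a {\it conservative solution} if there are continuous functions $F$ and $R$ such that, in the sense of distributions,
\[
u_t+u^2u_x=F,\qquad F_x=u^3+\tfrac32uu_x^2-R,\qquad R_x=-F-\tfrac12u_x^3, \tag{2.1}
\]
\[
(u_x^4)_t+(u^2u_x^4)_x=4u_x^3(u^3-R). \tag{2.2}
\]

This is the local form of the equations of [6], with no concentration of the measure $u_x^4dx$. There $F=-\partial_xP_1-P_2$ and $R=P_1+\partial_xP_2$, where $P_1$ and $P_2$ are the convolutions of $\frac12e^{-|x|}$ with $u^3+\frac32uu_x^2$ and $\frac12u_x^3$. The two forms agree when these functions are bounded, since the system $F_x=-R$, $R_x=-F$ has no nonzero bounded solution.

The reciprocal transformation of [2, 7] is given by $t=\tau$ and
\[
x_y=m^{-2/3},\qquad x_\tau=u^2 . \tag{2.3}
\]
Conversely, suppose that $x(y,\tau)$ and $u(y,\tau)$ satisfy (2.3) with $m=u-u_{xx}>0$. Then $\partial_\tau=\partial_t+u^2\partial_x$ and $x_{y\tau}=2uu_xx_y$. Hence $m_\tau=-3uu_xm$, which is (1.1).

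\subsection*{\normalfont\it 2.2. Gram determinants}

We write $e_z=\exp(zy+\tau/z)$, and use the same notation when $z$ is an invertible matrix.

\head{Definition 2.2.} A {\it seed} is a pair $(\psi,B)$ with the following properties.
\begin{itemize}
\item[(a)] $\psi={\sf C}\,e_Z\,v$ is a column vector, where ${\sf C},Z,v$ are real and constant and the eigenvalues of $Z$ have positive real parts. For each $\tau$, the components of $\psi$ are linearly independent functions of $y$.
\item[(b)] $B$ is a constant real symmetric positive semidefinite matrix.
\item[(c)] There is an invertible real constant matrix $\Lambda$ such that
\[
\psi_y-\psi_{yyy}=\Lambda\psi,\qquad \Lambda B+B\Lambda^T=0. \tag{2.4}
\]
\end{itemize}

Note that $\psi_\tau=\int_{-\infty}^y\psi\,dy$. We define
\[
G=B+\int_{-\infty}^y\psi\psi^T\,dy,\qquad
\Omega=\min_{a}\left\{a^TBa+\int_{-\infty}^y(e_1-a^T\psi)^2\,dy\right\}. \tag{2.5}
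\]
The matrix $G$ is positive definite, and the minimum is attained at ${\bf c}=G^{-1}\int_{-\infty}^y\psi e_1\,dy$. Thus $\Omega=\det\hat G/\det G$, where $\hat G$ is $G$ bordered by $\int_{-\infty}^y\psi e_1\,dy$ and $\frac12e_1^2$. Put
\[
\varphi=e_1-{\bf c}^T\psi,\qquad \chi=e_1-{\bf c}^T\psi_\tau,\qquad h=1-\psi^TG^{-1}\psi_\tau . \tag{2.6}
\]
All these functions are real-analytic on $\R^2$.

\head{Proposition 2.1.} {\it We have}
\[
\Omega_y=\varphi^2,\qquad \Omega_\tau=\chi^2,\qquad \chi_y=h\varphi. \tag{2.7}
\]
{\it Moreover, there are positive constants $\delta$ and $C$ such that, on $\R^2$,}
\[
\delta e_1^2\le\Omega\le\tfrac12e_1^2,\qquad \chi^2\le C\Omega. \tag{2.8}
\]

\head{Proof.} Since ${\bf c}$ is a critical point, we may differentiate (2.5) with $a={\bf c}$ held fixed. This gives $\Omega_y=\varphi^2$. The function $w=e_1-a^T\psi$ satisfies $w=w_{\tau y}$, so $\partial_\tau\int_{-\infty}^yw^2dy=w_\tau^2$. This gives $\Omega_\tau=\chi^2$. The third relation follows from ${\bf c}_y=\varphi\,G^{-1}\psi$.

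The choice $a=0$ yields the upper bound for $\Omega$. Let $\mathcal V$ be the space of functions which decay at $-\infty$ and are annihilated by the characteristic polynomial of $\Lambda$ evaluated at $\partial-\partial^3$. It is finite dimensional and translation invariant. It does not contain $e^s$, because $\det\Lambda\ne0$. Now $w(y+s,\tau)=e^{y+\tau}(e^s-\tilde w(s))$ with $\tilde w\in\mathcal V$. Hence we may take for $\delta$ the squared distance from $e^s$ to $\mathcal V$ in $L^2(-\infty,0)$. Finally, $\chi=\int_{-\infty}^0w(y+s,\tau)\,ds$ with $a={\bf c}$, and the integral is a bounded functional on the finite dimensional space $\mathcal V+\R e^s$. \qedbox

\subsection*{\normalfont\it 2.3. Quadratic identities}

The next proposition is where the reduction condition (2.4) enters the equation.

\head{Proposition 2.2.} {\it There is a constant $\sigma_1=\pm1$ such that}
\[
h\varphi_y-h_y\varphi=\sigma_1\varphi. \tag{2.9}
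\]
{\it The function $\varphi$ has a constant sign $\sigma_2$ outside its zero set $\Sigma$, which is locally an analytic curve $y=Y(\tau)$. On $\Sigma$ we have $\varphi_y=h=0$, $\varphi_{yy}\neq0$ and $h_y=\sigma_1$. The quotient $h^2/\varphi$ is real-analytic on $\R^2$.}

\head{Proof.} Let $L=\partial_y-\partial_y^3$ and
\[
[\eta,\zeta]=\eta\zeta+\eta_y\zeta_y-\eta_{yy}\zeta-\eta\zeta_{yy}.
\]
Then $[\eta,\zeta]_y=(L\eta)\zeta+\eta L\zeta$. Integrating from $-\infty$ and using (2.4), we obtain
\[
[\psi,\psi^T]=\Lambda G+G\Lambda^T. \tag{2.10}
\]
For $\eta\in\{e_1,1,e_{-1}\}$ we have $L\eta=0$. Define ${\bf c}_\eta$ by $[\psi,\eta]=\Lambda G{\bf c}_\eta$, and put
\[
\eta_j=\partial_y^j\eta-{\bf c}_\eta^T\partial_y^j\psi\qquad(j=0,1,2).
\]
Since $(G{\bf c}_\eta)_y=\psi\eta$, we have $({\bf c}_\eta)_y=\eta_0G^{-1}\psi$. Therefore
\[
\partial_y\eta_j=\eta_{j+1}-(\psi^TG^{-1}\partial_y^j\psi)\,\eta_0\qquad(j=0,1). \tag{2.11}
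\]
For two such functions $\eta$ and $\zeta$, bilinearity and (2.10) give
\begin{align*}
&\eta_0\zeta_0+\eta_1\zeta_1-\eta_2\zeta_0-\eta_0\zeta_2\\
&\quad=[\eta,\zeta]-{\bf c}_\eta^T\Lambda G{\bf c}_\zeta-{\bf c}_\eta^TG\Lambda^T{\bf c}_\zeta+{\bf c}_\eta^T(\Lambda G+G\Lambda^T){\bf c}_\zeta=[\eta,\zeta]. \tag{2.12}
\end{align*}
For $\eta=e_1$ and $\eta=1$ we have $G{\bf c}_\eta=\int_{-\infty}^y\psi\eta\,dy$, so that $\eta_0$ is $\varphi$ and $h$, respectively. We denote the corresponding $\eta_j$ by $\varphi_j$ and $h_j$. As $[e_1,e_1]=[e_1,1]=0$ and $[1,1]=1$, identity (2.12) yields
\begin{gather*}
\varphi^2+\varphi_1^2-2\varphi\varphi_2=0,\qquad
\varphi h+\varphi_1h_1-\varphi_2h-\varphi h_2=0,\\
h^2+h_1^2-2hh_2=1. \tag{2.13}
\end{gather*}
Multiply these equations by $h^2$, $-2h\varphi$ and $\varphi^2$, and add them. The result is $(h\varphi_1-h_1\varphi)^2=\varphi^2$. By (2.11), $h\varphi_1-h_1\varphi=h\varphi_y-h_y\varphi$. Analyticity now gives (2.9).

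Since $[e_1,e_{-1}]=-2$, identity (2.12) also shows that $\varphi,\varphi_1,\varphi_2$ never vanish together. At a zero of $\varphi$, the first equation of (2.13) gives $\varphi_1=0$, and hence $\varphi_2\ne0$. Near this point,
\[
\varphi=\frac{\varphi_1^2}{2\varphi_2-\varphi},\qquad \frac{h^2}{\varphi}=\frac{(h_1+\sigma_1)^2}{2\varphi_2-\varphi}, \tag{2.14}
\]
where the second formula comes from squaring $h\varphi_1=(h_1+\sigma_1)\varphi$. At the point itself, $\partial_y\varphi_1=\varphi_2\ne0$ by (2.11). Thus $\Sigma$ is locally a curve $y=Y(\tau)$ of double zeros, across which $\varphi$ keeps its sign. Since the plane is connected, the sign is the same everywhere. By (2.14), $h^2/\varphi$ is analytic and $h=0$ on $\Sigma$. Dividing (2.9) by $\varphi$ and letting $y\to Y$, we find $2h_y-h_y=\sigma_1$. \qedbox

\section*{3. The global solution}

\subsection*{\normalfont\it 3.1. Parametric representation}

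\head{Theorem 3.1.} {\it Let $(\psi,B)$ be any seed, and put $\sigma=\sigma_1\sigma_2$. Then}
\[
x=\tfrac12\ln(2\Omega),\qquad t=\tau,\qquad u=\frac{\sigma\chi}{\sqrt{2\Omega}} \tag{3.1}
\]
{\it define a bounded, single-valued, conservative solution of the Novikov equation on the whole $(x,t)$ plane. Outside the image of $\Sigma$ it is real-analytic and satisfies (2.3) with $m>0$. The image of $\Sigma$ consists locally of a curve $x=x_c(t)$ with $\dot x_c=u^2$, along which $u$ has a cusp:}
\[
u(x,t)-u(x_c,t)\sim C(t)\,|x-x_c|^{4/5}\quad(x\to x_c),\qquad C(t)>0. \tag{3.2}
\]

\head{Proof.} By (2.7),
\[
x_y=e^{-2x}\varphi^2,\qquad x_\tau=u^2. \tag{3.3}
\]
By (2.8), both $x-y-\tau$ and $u$ are bounded. Hence $y\mapsto x$ is a strictly increasing map of $\R$ onto itself, and $(y,\tau)\mapsto(x,t)$ is a homeomorphism of the plane.

Outside $\Sigma$, we differentiate $e^xu=\sigma\chi$ with respect to $y$ and obtain
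\[
u+u_x=\sigma e^xh/\varphi. \tag{3.4}
\]
Since $(h/\varphi)_y=-\sigma_1/\varphi$ by (2.9), it follows that
\[
m=-e^x\partial_x\left[e^{-x}(u+u_x)\right]=\sigma\sigma_1e^{3x}\varphi^{-3}=x_y^{-3/2}.
\]
Thus (2.3) holds, and $u$ solves (1.1) classically outside $\Sigma$.

We next pass across $\Sigma$. By (3.3) and (3.4),
\[
(u+u_x)^jx_y=\sigma^je^{(j-2)x}h^j\varphi^{2-j}.
\]
For $0\le j\le4$ this is analytic on $\R^2$, because $h^2/\varphi$ is. Hence $u_x^jx_y$ is analytic for $0\le j\le 4$. In particular $u_x\in L^4_{\rm loc}$.

Put $F=u_\tau$, and define $R=u^3+\frac32uu_x^2-F_x$ outside $\Sigma$. The classical equation then says that
\[
R_y=-Fx_y-\tfrac12u_x^3x_y ,
\]
and the right-hand side is analytic on $\R^2$. For each $\tau$, the function $R$ is meromorphic in $y$ and its derivative has no pole, so $R$ has no pole either. Integrating from a point outside $\Sigma$, we see that $R$ extends analytically to $\R^2$. For fixed $t$, the function $y(x)$ is continuous, monotone and smooth outside a discrete set. Hence $u$, $F$ and $R$ are locally absolutely continuous in $x$, and the last two equations of (2.1) hold in the sense of distributions.

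Let $\rho$ be a function for which $\rho x_y$ is analytic, and let $\Theta(x,t)$ be a test function. A change of variables gives
\[
\iint\rho\,(\Theta_t+u^2\Theta_x)\,dx\,dt=\iint\rho x_y\,\Theta_\tau\,dy\,d\tau=-\iint(\rho x_y)_\tau\,\Theta\,dy\,d\tau .
\]
For $\rho=u$ we have $(ux_y)_\tau=(F+2u^2u_x)x_y$, which proves the first equation of (2.1). Outside $\Sigma$,
\[
\partial_\tau u_x=F_x-2uu_x^2=u^3-R-\tfrac12uu_x^2 .
\]
Consequently $(u_x^4x_y)_\tau=4u_x^3(u^3-R)x_y$. Both sides are analytic, so this holds everywhere, and the choice $\rho=u_x^4$ proves (2.2).

Last, let $\gamma=e^{-x}|\varphi_{yy}|>0$ at a point $y=Y$ of $\Sigma$. From (3.3), $u_y=\sigma e^{-x}h\varphi-ux_y$ and proposition 2.2, we obtain
\[
x-x_c\sim\frac{\gamma^2}{20}(y-Y)^5,\qquad u-u(x_c)\sim\frac{\gamma}{8}(y-Y)^4 .
\]
This is (3.2). Also $\dot x_c=x_\tau+x_y\dot Y=u^2$. \qedbox

\subsection*{\normalfont\it 3.2. Localized solutions}

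Let $\lambda_*=2/(3\sqrt3)$ and $\mathcal S=\{\re\lambda>0\}\setminus[\lambda_*,\infty)$. For $\re\lambda>0$, the equation $z-z^3=\lambda$ has no root on the imaginary axis. By continuation from small $\lambda>0$, it has exactly two roots $\mu,\nu$ in the right half-plane. With $k=\nu-\mu$ and $s=\nu+\mu$, we have
\[
3s^2+k^2=4,\qquad \lambda=\tfrac13s(1-k^2). \tag{3.5}
\]
Hence $\re k=0$ precisely when $\lambda\in[\lambda_*,\infty)$. On $\mathcal S$ we thus obtain analytic functions $\mu(\lambda),\nu(\lambda)$ with $0<\re\mu<\re\nu$. For real $\lambda\in\mathcal S$ they satisfy $0<\mu<1/\sqrt3<\nu<1$, and $\mu$ is increasing.

\head{Definition 3.1.} {\it Localized data} consist of
\begin{itemize}
\item[(a)] a real rational function $r(\lambda)$ of degree $n\ge0$, vanishing at infinity, whose poles $\lambda_1,\dots,\lambda_n$ (repeated according to multiplicity) lie in $\mathcal S$;
\item[(b)] $d\ge0$ pairs $(k_j,b_j)$, $n<j\le n+d$, with distinct $k_j>2$ and with $b_j>0$.
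\end{itemize}

We associate a seed with these data. Put $\Pi(\lambda)=\prod_j(1-\lambda/\lambda_j)$. For a real polynomial $a$ of degree less than $n$, let
\[
\Psi_a=\oint a(\lambda)\left[(-1)^nr(\lambda)\,e_{\mu(\lambda)}+\frac{e_{\nu(\lambda)}}{\lambda\Pi(\lambda)}\right]\dl. \tag{3.6}
\]
Here and below, the contour encircles the poles of $r$ and no other singularity. The first $n$ components of $\psi$ are $\Psi_1,\Psi_\lambda,\dots,\Psi_{\lambda^{n-1}}$, and the corresponding block of $B$ is zero. The operator $L$ acts on $a$ as multiplication by $\lambda$ modulo $\Pi$. These components therefore have the form $e_{\mu(\Lambda_0)}v+e_{\nu(\Lambda_0)}w$, where $\Lambda_0$ is the companion matrix of $\Pi$. Since $r$ has degree $n$, both $v$ and $w$ are cyclic for $\Lambda_0$. They are also cyclic for $\mu(\Lambda_0)$ and $\nu(\Lambda_0)$, because $\Lambda_0$ is a polynomial in either matrix.

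For each pair in (b), put $p_j=\frac12k_j+i\sqrt{(k_j^2-4)/12}$ and $q_j=\bar p_j$. We adjoin the components $\sqrt2\re e_{p_j}$ and $\sqrt2\im e_{p_j}$, with the block $b_jI_2$ in $B$. The number $p_j-p_j^3$ is nonzero and purely imaginary. The corresponding block of $\Lambda$ is therefore skew-symmetric and invertible, and (2.4) holds. Linear independence follows from cyclicity, since the three groups of exponents are disjoint.

\head{Proposition 3.1.} {\it For localized data, $\sigma=(-1)^n$. As $y\to\pm\infty$, we have $u\to1$ and $x-y-\tau\to\ln\beta_\pm$, where}
\[
\beta_\pm=\prod_i\frac{1-z_i}{1+z_i}>0 . \tag{3.7}
\]
{\it For $\beta_-$ the $z_i$ are the numbers $\mu(\lambda_j)$, and for $\beta_+$ they are the numbers $\nu(\lambda_j),p_j,q_j$. The convergence is exponential, holds for all derivatives, and is locally uniform in $\tau$ and in the data. In particular, $u-1\in H^1\cap W^{1,4}$ at every time, and $F$ and $R$ are bounded in $x$.}

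\head{Proof.} At a given point $(y,\tau)$, the values of $\Omega$ and $\chi$ do not change if we replace $\psi(y+s,\tau)$ by $D\psi(y+s,\tau)$ and $B$ by $DBD^T$, with $D$ invertible. For $y\to-\infty$, take $D=e_{\mu(\Lambda_0)}^{-1}\oplus I$. For $y\to+\infty$, take $D=e_{\nu(\Lambda_0)}^{-1}$ on the first block, and divide each $e_{p_j}(y+s,\tau)$ by $e_{p_j}(y,\tau)$. In both cases $DGD^T$ tends to a positive definite matrix. Thus $\Omega/e_1^2$ and $\chi/e_1$ are rational functions, regular at the origin, of quantities which are exponentially small together with their derivatives.

The limits are those of the least-squares approximation of $e^s$ in $L^2(-\infty,0)$ by the exponential polynomials with exponents $z_i$. Let $w$ be the residual and $\hat w(z)=\int_{-\infty}^0e^{zs}w\,ds$. This rational function has denominator $(z+1)\prod(z+z_i)$ and residue $1$ at $z=-1$. By orthogonality it vanishes at the $z_i$, with multiplicity. Hence
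\[
\hat w(z)=\frac{\beta_\pm}{z+1}\prod_i\frac{z-z_i}{z+z_i}.
\]
It follows that $\Omega/e_1^2\to\hat w(1)=\beta_\pm^2/2$ and $\chi/e_1\to\hat w(0)=(-1)^n\beta_\pm$. The real $z_i$ lie in $(0,1)$ and the others occur in conjugate pairs, so $\beta_\pm>0$. Thus $u\to(-1)^n\sigma$, $u_{xx}\to0$ and $x_y\to1$. Since $m=x_y^{-3/2}$, we conclude that $\sigma=(-1)^n$. \qedbox

\head{Remark 3.1.} Theorem 3.1 also covers the slit $[\lambda_*,\infty)$. The seed $\psi=\re e_z$ with $z-z^3>\lambda_*$ and $\re z>0$ gives a periodic wave. The seed $\psi=(y-3\tau)e_{1/\sqrt3}$ gives an algebraic soliton. Such components may be combined with (3.6) to give, for instance, breathers on a periodic wave.

\section*{4. Properties of the solutions}

\subsection*{\normalfont\it 4.1. The $N$-soliton formula with complex parameters}

Let $k_1,\dots,k_N$ be complex numbers with $\re k_j>0$ and $k_j\ne1,2$. Assume that, for $i\ne j$, neither the numerator nor the denominator of
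\[
A_{ij}=\frac{(k_i-k_j)^2(k_i^2-k_ik_j+k_j^2-3)}{(k_i+k_j)^2(k_i^2+k_ik_j+k_j^2-3)} \tag{4.1}
\]
vanishes. Put
\[
e^{\xi_j}=C_j\exp\left[k_j\left(y-\frac{3\tau}{1-k_j^2}\right)\right],\qquad C_j\neq0 ,
\]
and assume that the set of pairs $(k_j,C_j)$ is invariant under complex conjugation. Let $J_2$ be the set of $j$ for which $k_j$ is real and greater than $2$, and let $J_1$ be its complement. Define
\[
s_j=\sqrt{(4-k_j^2)/3},\qquad p_j=\tfrac12(k_j+s_j),\qquad q_j=\tfrac12(k_j-s_j),
\]
with $\re s_j>0$ for $j\in J_1$ and $\im s_j>0$ for $j\in J_2$. To each $j$ we attach the two indices $\alpha=2j-1$ and $\alpha=2j$, with $(P_\alpha,Q_\alpha)=(p_j,q_j)$ and $(q_j,p_j)$, respectively. Given weights $w_j$, put
\[
g[w]=\sum_{S\subset\{1,\dots,2N\}}\ \prod_{\alpha\in S}w_{j(\alpha)}\prod_{\substack{\alpha,\alpha'\in S\\ \alpha<\alpha'}}K_{\alpha\alpha'},\qquad
K_{\alpha\alpha'}=\frac{(P_\alpha-P_{\alpha'})(Q_\alpha-Q_{\alpha'})}{(P_\alpha+Q_{\alpha'})(Q_\alpha+P_{\alpha'})}. \tag{4.2}
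\]
The tau-functions in (1.2) are
\[
g_1=g\left[\frac{2(1-k_j)}{2+k_j}e^{\xi_j}\right],\qquad g_2=g\left[\frac{2(1+k_j)}{2-k_j}e^{\xi_j}\right]. \tag{4.3}
\]
These are (3.1) and (3.2) of [7] with $\kappa=1$. (In the denominator of (3.1d) in the arXiv version of [7], $p_i+q_j$ should read $p_i+p_j$.)

\head{Theorem 4.1.} {\it The following statements are equivalent.}
\begin{itemize}
\item[(i)] {\it For some $\tau$, the function $g_2(\cdot,\tau)$ has no real zero.}
\item[(ii)] {\it Both $g_1$ and $g_2$ are positive on $\R^2$.}
\item[(iii)] {\it We have $3(\re k_j)^2-(\im k_j)^2<3$ for all $j\in J_1$, and $C_j<0$ for all $j\in J_2$.}
\end{itemize}
{\it When they hold, (1.2) is the global conservative solution of theorem 3.1 for localized data with simple poles.}

\head{Proof.} Let $\lambda_j=p_j-p_j^3=q_j^3-q_j=\frac13s_j(1-k_j^2)$. Then $\lambda_j\neq0$, and
\[
27(\lambda_j^2-\lambda_i^2)=(k_i^2-k_j^2)(k_i^2-k_ik_j+k_j^2-3)(k_i^2+k_ik_j+k_j^2-3)\ne0\qquad(i\neq j).
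\]
Hence the $4N$ numbers $\pm p_j,\pm q_j$ are distinct, and differ from $0$ and $\pm1$.

For $j\in J_1$, put $\mu_j=-q_j$, $\nu_j=p_j$ and take the function $\psi_j=e_{\mu_j}+c_je_{\nu_j}$. For $j\in J_2$, take the two functions $e_{p_j},e_{q_j}$. Form the symmetric matrix $\mathcal G$ of the primitives of all products of these functions, using $e_ze_{z'}/(z+z')$ as the primitive of $e_ze_{z'}$. For $j\in J_2$, add a constant $b_j$ to the two entries which pair $e_{p_j}$ with $e_{q_j}$. Let $\hat{\mathcal G}$ be the same matrix with $e_1$ adjoined. We show in the appendix that, for suitable $c_j$ and $b_j$,
\[
\det\mathcal G=\Delta g_2,\qquad \det\hat{\mathcal G}=\tfrac12\beta^2e_1^2\Delta g_1,\qquad \beta=\prod_{j\in J_1}\frac{1-\mu_j}{1+\mu_j}, \tag{4.4}
\]
where $\Delta$ vanishes nowhere. The $c_j$ are nonzero and respect conjugation, and $b_j$ is real with $b_jC_j<0$. Passing to real and imaginary parts transforms $\mathcal G$ by a constant congruence into a real symmetric matrix $G$, in which the added constants become the blocks $b_jI_2$.

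For $j\in J_1$, write $k_j=k'+ik''$ and $s'=\re s_j>0$. The relation $3s_j^2+k_j^2=4$ gives
\[
3s'^2-\frac{k'^2k''^2}{3s'^2}=4-k'^2+k''^2 .
\]
The left-hand side increases with $s'$. Therefore $2\re\mu_j=s'-k'$ is positive if and only if $3k'^2-k''^2<3$. Thus (iii) says that all $\re\mu_j$ and all $b_j$ are positive.

Assume (iii). For $j\in J_1$, the equation $z-z^3=\lambda_j$ has two roots in the right half-plane with different real parts. This forces $\lambda_j\in\mathcal S$. Indeed, there is only one such root when $\re\lambda_j<0$, by the symmetry $z\to-z$, and when $\re\lambda_j=0$, since one root is then imaginary and the three roots sum to zero. Hence $\psi_j$ is proportional to the contribution of $\lambda_j$ to (3.6), provided that $r$ has simple poles with residues
\[
r_j=\frac{(-1)^n}{c_j\lambda_j\Pi'(\lambda_j)}. \tag{4.5}
\]
The matrix $G$ is then of the form (2.5). By (2.8) and (4.4), $g_1$ and $g_2$ have no zeros. They are real and tend to $1$ as $y\to-\infty$, so (ii) holds. Moreover $2\Omega=\beta^2e_1^2g_1/g_2$, which turns (3.1) into (1.2).

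Clearly (ii) implies (i). Assume (i), so that $G$ is nonsingular for all $y$ at the given $\tau$. As $y\to+\infty$, after rescaling, $G$ tends to the Gram matrix on $(-\infty,0)$ of the exponentials with the distinct exponents $\nu_j$ $(j\in J_1)$ and $p_j,q_j$ $(j\in J_2)$. These all have positive real parts. Hence $G$ is positive definite for large $y$, and by continuity for all $y$. Now evaluate the Hermitian form of $G$ on $\psi_j$ and on $e_{p_j}$. As $y\to-\infty$, the values are
\[
|e_{\mu_j}|^2\left(\frac1{2\re\mu_j}+o(1)\right)\quad(j\in J_1),\qquad b_j+o(1)\quad(j\in J_2).
\]
Here $\re\mu_j\ne0$, since the numbers $\pm q_i$ are distinct. Positivity of these values gives (iii). \qedbox

\subsection*{\normalfont\it 4.2. Number of cusps}

Let ${\rm ind}\,r$ be the number of negative eigenvalues of the Hankel matrix
\[
\left(\oint\lambda^{i+j}r(\lambda)\dl\right)_{0\le i,j<n}. \tag{4.6}
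\]
This matrix is nonsingular because $r$ has degree $n$. By Hermite's classical criterion, it is positive definite if and only if all the poles of $r$ are real and simple, with positive residues.

\head{Theorem 4.2.} {\it The solution associated with localized data has exactly ${\rm ind}\,r+d$ cusps at every time. In particular, if it is of class $C^1$ at one time, then it is a smooth $N$-soliton solution of {\rm[7]}, with $0<k_j<1$ and $C_j>0$.}

\head{Proof.} By proposition 3.1, the zeros of $\varphi(\cdot,\tau)$ lie in a bounded interval, locally uniformly in $\tau$ and in the data. Near each of them, (2.14) shows that the zeros of $\varphi$ are those of $\varphi_1$, which has a simple zero. The number of cusps is therefore constant in $\tau$ and along any continuous deformation of the data with $n$ and $d$ fixed. The same is true of ${\rm ind}\,r$.

We deform $r$ into a function with real simple poles, as in the theory of real rational functions [17]. A small perturbation makes the poles simple. Take a conjugate pair of poles, and move them within $\mathcal S$, avoiding the other poles and keeping the residues nonzero. We can arrange that their contribution to $r$ becomes $1/((\lambda-\lambda_0)^2+\eta)$. Here $\lambda_0\in(0,\lambda_*)$ is not a pole, and $\eta>0$ is small. Now decrease $\eta$ through zero. The degree remains $n$ throughout, and the pair becomes real. We repeat this for each pair.

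For real simple poles, ${\rm ind}\,r$ is the number of negative residues $r_j$. By (A.2), $C_j$ has the sign of $c_j\prod_{i\ne j}(\lambda_j-\lambda_i)$, because $\mu$ is increasing and $\nu_j>\mu_i>0$. By (4.5), this is the sign of $r_j$. We must thus show that the number of cusps equals the number of negative $C_j$, where $1\le j\le N=n+d$.

We use the identity (3.6a) of [7], which reads
\[
(g_1)_yg_2-g_1(g_2)_y+2g_1g_2=2f^4,\qquad f=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}e^{\xi_j}\prod_{\substack{i,j\in S\\ i<j}}A_{ij}. \tag{4.7}
\]
It is an identity between polynomials in the $e^{\xi_j}$ with coefficients rational in the $k_j$, so it holds for our parameters. It gives $x_y=f^4/(g_1g_2)$, and the cusps are the zeros of $f$. All the $k_j$ lie in $(0,1)\cup(2,\infty)$, and hence $A_{ij}>0$.

A last deformation makes $|C_j|=e^{-jk_jl}$ with $l$ large, and we take $\tau=0$. Let $I_j$ be the interval $|y-jl|\le l/2$, extended to $-\infty$ for $j=1$ and to $+\infty$ for $j=N$. On $I_j$,
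\[
f={\rm const}\prod_{i<j}e^{\xi_i}\,\left(f_0+f_1e^{\xi_j}\right),
\]
where $f_0\to1$ and $f_1\to\prod_{i<j}A_{ij}>0$ in $C^1(I_j)$ as $l\to\infty$. If $C_j>0$, there is no zero in $I_j$. If $C_j<0$, the zeros are the solutions of $k_j(y-jl)=\ln(f_0/f_1)$, and there is exactly one for large $l$. This proves the count. The last assertion follows from (3.2) and Hermite's criterion. \qedbox

\subsection*{\normalfont\it 4.3. Solitons and breathers}

For $N=1$, theorem 4.1 leaves three cases. The first, $0<k<1$ with $C>0$, is the smooth soliton.

The second, $0<k<1$ with $C<0$, is the singular soliton of [7]. There $u^2$ has two double zeros, at which the solution (3.1) is analytic and changes sign. The W-shaped profile of [7] is thus the graph of $|u|$. The solution $u$ itself has one cusp and no peak.

The third, $k>2$ with $C<0$, is a depression of the background with one cusp. It travels with velocity $(k^2-4)/(k^2-1)<1$.

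Now take $N=2$, $k_1=\bar k_2=k$ and $C_1=\bar C_2$, where $\im k\neq0$ and $3(\re k)^2-(\im k)^2<3$. Put
\[
c=1+\frac{3(1-|k|^2)}{|1-k^2|^2},\qquad T=\frac{\pi|1-k^2|^2}{3|k|^2|\im k|}. \tag{4.8}
\]
The translation $(y,\tau)\to(y+(c-1)T,\tau+T)$ changes $\xi_1$ by $\pm2\pi i$. Hence
\[
u(x+cT,t+T)=u(x,t).
\]
The solution is exponentially localized, and its oscillating tails move relative to the envelope. It is therefore a breather. The matrix (4.6) has one eigenvalue of each sign, so the breather carries exactly one cusp at all times. By theorem 3.1, any number of such breathers interact globally with one another and with the three kinds of solitons.

\subsection*{\normalfont\it 4.4. Peakon limit}

Let $r$ be a real rational function of degree $n\geq1$, vanishing at infinity, with all its poles in $\re\lambda>0$. Put $\varepsilon=u_0^2$. For small $u_0$, the function $u_0^{-1}r(\lambda/\varepsilon)$ has its poles in $\mathcal S$. Let $u$ be the corresponding solution with $d=0$. Then
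\[
U^\varepsilon(x,t)=u_0\,u(x,\varepsilon t)
\]
is a conservative solution on the background $u_0$.

We first describe the limit. Let $\mathcal P$ be the space of real polynomials modulo $\Pi$, represented by polynomials of degree less than $n$. Multiplication by $\lambda$ is invertible on $\mathcal P$. Define
\[
\ell(a)=\oint a\,r\,e^{t/\lambda}\dl,\qquad \langle a,\tilde a\rangle=\int_{-\infty}^0\ell(ae^{\lambda s})\,\ell(\tilde ae^{\lambda s})\,ds. \tag{4.9}
\]
The latter is an inner product on $\mathcal P$. Its kernel is the Cauchy kernel $1/(\lambda+\lambda')$ familiar from the peakon inverse problem [3, 4]. It satisfies
\[
\langle\lambda a,\tilde a\rangle+\langle a,\lambda\tilde a\rangle=\ell(a)\ell(\tilde a),\qquad \frac{d}{dt}\langle a,\tilde a\rangle=\ell(a/\lambda)\,\ell(\tilde a/\lambda). \tag{4.10}
\]
Let $W_i={\rm span}(\lambda,\dots,\lambda^i)$ for $0\le i\le n$, so that $W_0=0$ and $W_n=\mathcal P$. Let $T_i$ be the orthogonal projection onto $W_i^\perp$, and put
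\[
\Omega_i=\langle T_i1,T_i1\rangle,\qquad \chi_i=\ell(\lambda^{-1}T_i1).
\]
Then $\Omega_0\ge\dots\ge\Omega_{n-1}>\Omega_n=0$, and $\Omega_{i-1}=\Omega_i$ implies $\chi_{i-1}=\chi_i$. Let $\bar\chi(\cdot,t)$ be the piecewise linear function through the points $(\Omega_i,\chi_i)$, continued as a constant beyond $\Omega_0$. Define
\[
U(x,t)=e^{-x}\,\bar\chi\left(\tfrac12e^{2x},t\right),\qquad x_i(t)=\tfrac12\ln(2\Omega_{i-1})\quad(1\le i\le n). \tag{4.11}
\]

\head{Theorem 4.3.} {\it As $u_0\to0$, $U^\varepsilon$ converges to $U$ uniformly on compact subsets of $\R^2$. The positions $x_i(t)$ are real-analytic on $\R$. Outside a discrete set of collision times they are distinct, and}
\[
U=\sum_{i=1}^nm_i(t)\,e^{-|x-x_i(t)|},\qquad m_i\ne0,
\]
{\it where $x_i$ and $m_i$ obey the peakon equations}
\[
\dot x_i=U(x_i)^2,\qquad \dot m_i=-m_i\,U(x_i)\,\overline{U_x}(x_i). \tag{4.12}
\]
{\it Here $\overline{U_x}$ is the mean of the two one-sided derivatives.}

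\head{Proof.} {\it Step 1. Splitting of the residual.} Consider sequences $\varepsilon\to0$, $t\to t_*$ and $y$, with
\[
-C\le y\le n\ln(1/\varepsilon)+C. \tag{4.13}
\]
Then $\varepsilon y\to0$. We use (4.9) at $t=t_*$. Put $\tau=\varepsilon t$ and replace $\lambda$ by $\varepsilon\lambda$ in (3.6). At the point $y+s$, the function $e_1+\Psi_a$ is then the sum of a slow part and a fast part,
\begin{align*}
S_a(s)&=(-1)^nu_0\oint a\,r\,e^{\mu(y+s)+\varepsilon t/\mu}\dl,\\
V_a(s)&=e^{y+\varepsilon t+s}\left[1+\oint\frac{a\,E}{\lambda\Pi}\,e^{(\nu-1)s}\dl\right].
\end{align*}
On the contour we have $\mu=\varepsilon\lambda+O(\varepsilon^3)$, $\nu=1-\frac12\varepsilon\lambda+O(\varepsilon^2)$ and $E=e^{(\nu-1)y+\varepsilon t(1/\nu-1)}\to1$. The value $\Omega$ is the minimum of $J(a)=\|S_a+V_a\|^2$, the norm being that of $L^2(-\infty,0)$. Uniformly for $a$ in the unit ball of $\mathcal P$,
\[
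\|S_a\|^2\to\langle a,a\rangle,\qquad (-1)^nu_0\int_{-\infty}^0S_a\,ds\to\ell(a/\lambda),\qquad \sup|S_a|=O(u_0). \tag{4.14}
\]

The $j$th derivative of $e^{-s}V_a$ at $s=0$ is $v_j=\rho_jL_j^\varepsilon(a)$, where $\rho_j=e^{y+\varepsilon t}\varepsilon^j$. The affine functionals $L_j^\varepsilon$ converge to
\[
L_0(a)=1-a(0),\qquad L_j(a)=\left(-\tfrac12\right)^j\oint\frac{\lambda^{j-1}a}{\Pi}\dl\quad(1\le j\le n).
\]
Expanding $a/\Pi$ at infinity, we see that the linear parts of $L_0,\dots,L_{n-1}$ are independent, that $L_n(1)\ne0$, and that
\[
\mathcal A_j:=\{L_0=\dots=L_{j-1}=0\}=1+W_{n-j}\qquad(0\le j\le n).
\]
The function $e^{-s}V_a$ solves a linear equation of order $n+1$ with constant coefficients, whose characteristic roots tend to zero. Hence $\|V_a\|^2=v^T(\Gamma+o(1))v$, where $v=(v_0,\dots,v_n)^T$ and $\Gamma$ is the Gram matrix of the functions $s^je^s/j!$. For the same reason $\|V_a\|_{L^1}\le C\|V_a\|$. By (4.14), the cross term in $J$ is negligible, and uniformly in $a$,
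\[
J(a)=(1+o(1))\left(\langle a,a\rangle+v^T\Gamma v\right). \tag{4.15}
\]

{\it Step 2. The limiting problem.} Pass to a subsequence along which each $\rho_j$ has a limit in $[0,\infty]$. Let $j\le n$ be the first index for which the limit is finite, and call this limit $\rho$. Then $\rho_i\to\infty$ for $i<j$, and $\rho_i\to0$ for $i>j$. Put
\[
J_*(a)=\langle a,a\rangle+\gamma_j\rho^2L_j(a)^2\qquad(a\in\mathcal A_j),
\]
where $\gamma_j>0$ is the minimum of $v^T\Gamma v$ under the conditions $v_j=1$ and $v_i=0$ for $i>j$.

If $a^\varepsilon\to a$ and $J(a^\varepsilon)$ is bounded, then (4.15) shows that $a\in\mathcal A_j$ and $\liminf J(a^\varepsilon)\ge J_*(a)$. Conversely, let $a\in\mathcal A_j$. Since $\rho_i\to\infty$ for $i<j$, we can find $a^\varepsilon\to a$ with any prescribed values of $v_0,\dots,v_{j-1}$. The optimal values give $J(a^\varepsilon)\to J_*(a)$. The minimizers of $J$ are thus bounded, by (4.15). It follows that they converge to the unique minimizer $a_*$ of $J_*$, and that $\Omega\to J_*(a_*)$.

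For $j=n$ we have $a_*=1$ and
\[
J_*(a_*)=\Omega_0+\gamma_n\rho^2L_n(1)^2. \tag{4.16}
\]
For $j<n$, write $a=T_{n-j}1+w$ and $L_j(a)=l_0+\langle w,w_0\rangle$, with $w,w_0\in W_{n-j}$ and $w_0\ne0$. The minimum of $J_*$ is attained at $w=-\vartheta l_0w_0/\langle w_0,w_0\rangle$ and equals $\Omega_{n-j}+\vartheta l_0^2/\langle w_0,w_0\rangle$, where
\[
\vartheta=\frac{\gamma_j\rho^2\langle w_0,w_0\rangle}{1+\gamma_j\rho^2\langle w_0,w_0\rangle}.
\]
The value $\vartheta=1$ corresponds to minimizing $\langle a,a\rangle$ on $\mathcal A_{j+1}$. Therefore
\[
a_*=(1-\vartheta)T_{n-j}1+\vartheta T_{n-j-1}1,\qquad J_*(a_*)=(1-\vartheta)\Omega_{n-j}+\vartheta\Omega_{n-j-1}.
\]
In all cases $\ell(a_*/\lambda)=\bar\chi(J_*(a_*),t_*)$. At the minimizer of $J$ we have $\chi=\int_{-\infty}^0(S_a+V_a)ds$, and the integral of $V_a$ is bounded. Hence (4.14) gives
\[
(-1)^nu_0\chi\to\bar\chi(\lim\Omega,t_*). \tag{4.17}
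\]

{\it Step 3. Convergence.} Let $(x,t)\to(x_*,t_*)$ and $\varepsilon\to0$, and let $y$ correspond to $x$. The lower bound in (4.13) follows from $\Omega\le\frac12e_1^2$. At $y=n\ln(1/\varepsilon)+C$, the limit (4.16) exceeds $\frac12e^{2x_*}$ if $C$ is large. As $\Omega$ increases with $y$, the upper bound in (4.13) holds as well. By (3.1), (4.17) and $\sigma=(-1)^n$, every subsequence has a further subsequence along which $U^\varepsilon(x,t)\to U(x_*,t_*)$. This proves that $U$ is continuous and that the convergence is locally uniform.

{\it Step 4. The peakon equations.} For $1\le i\le n$, put
\[
\pi_i=T_{i-1}\lambda^i,\qquad N_i=\langle\pi_i,\pi_i\rangle>0,\qquad X_i=\langle1,\pi_i\rangle,\qquad Y_i=\ell(\pi_i/\lambda).
\]
Since $T_{i-1}1-T_i1=X_i\pi_i/N_i$, we have
\[
\Omega_{i-1}-\Omega_i=X_i^2/N_i,\qquad \chi_{i-1}-\chi_i=X_iY_i/N_i. \tag{4.18}
\]
The time derivatives of $\pi_i$ and $T_{i-1}1$ lie in $W_{i-1}$. Thus (4.10) gives
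\[
\dot\Omega_{i-1}=\chi_{i-1}^2,\qquad \dot N_i=Y_i^2,\qquad \dot X_i=\chi_{i-1}Y_i. \tag{4.19}
\]
The first relation is $\dot x_i=U(x_i)^2$.

Let $d_i$ be the coefficient of $\lambda$ when $\pi_i$ is expanded in $\lambda,\dots,\lambda^i$. Apply the first identity of (4.10) with $a=\pi_i/\lambda$, and with $\tilde a=\pi_i/\lambda$ or $\pi_{i-1}/\lambda$. This gives
\[
2d_iX_i=Y_i^2,\qquad d_{i-1}X_i+d_iX_{i-1}+N_{i-1}=Y_iY_{i-1}\quad(i\ge2). \tag{4.20}
\]
Suppose that $X_i$ vanished identically in $t$. Then $Y_i\equiv0$, and (4.10) would give $\dot\pi_i=0$. Differentiating $Y_i$ repeatedly, we would get $\ell(\lambda^{-j}\pi_i)=0$ for all $j\ge1$. The powers $\lambda^{-j}$ span $\mathcal P$, so this contradicts $N_i>0$. By analyticity, the zeros of the $X_i$ form a discrete set.

At all other times the $x_i$ are distinct. The slope of $\bar\chi$ on $(\Omega_i,\Omega_{i-1})$ is $\omega_i=Y_i/X_i$, and we put $\omega_0=0$. By (4.11), $U+U_x=e^x\omega_i$ on the corresponding interval. Hence $U$ is a sum of peakons with $m_i=\frac12e^{x_i}(\omega_i-\omega_{i-1})$. Eliminating the $d_i$ from (4.20), with $d_1=1$, we find
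\[
X_1\omega_1^2=2,\qquad X_iX_{i-1}(\omega_i-\omega_{i-1})^2=-2N_{i-1}\quad(i\ge2).
\]
In particular $m_i\ne0$. Take logarithmic derivatives and use (4.18) and (4.19). The terms $Y_{i-1}^2/N_{i-1}$ cancel, and
\[
\frac{d}{dt}\ln|\omega_i-\omega_{i-1}|=-\tfrac12\chi_{i-1}(\omega_i+\omega_{i-1})=-U(x_i)\left(U(x_i)+\overline{U_x}(x_i)\right).
\]
Adding $\dot x_i=U(x_i)^2$, we obtain the second equation of (4.12). \qedbox

\head{Remark 4.1.} If the poles are real and simple with positive residues, then $U^\varepsilon$ is smooth with $m>0$. The limit is then one of the positive $n$-peakon solutions of [3], as anticipated in remark 4.1 of [7]. Non-real and multiple poles give peakon--antipeakon solutions of the kind studied in [5]. Theorem 4.3 shows that these are limits of breathers and multiple-pole solitons, and that the limit selects the analytic continuation of the positions through each collision.

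\section*{5. Conservation laws}

Two conserved quantities keep their classical form in the presence of cusps. For localized data, put $k_j=\nu(\lambda_j)-\mu(\lambda_j)$ for $j\le n$, and let $N=n+d$.

\head{Proposition 5.1.} {\it With $m$ evaluated pointwise outside the cusps, we have at every time}
\begin{align*}
I_0&=\int_{-\infty}^\infty(m^{2/3}-1)\,dx=\ln\prod_{j=1}^N\frac{(1+k_j)(2+k_j)}{(1-k_j)(2-k_j)},\\
I_1&=\int_{-\infty}^\infty(u^2+u_x^2-1)\,dx=I_0+\sum_{j=1}^N\frac{6k_j}{1-k_j^2}.
\end{align*}

\head{Proof.} Since $m^{2/3}dx=dy$, proposition 3.1 gives $I_0=\ln(\beta_-/\beta_+)$. Write $p_j=\nu(\lambda_j)$ and $q_j=-\mu(\lambda_j)$ for $j\le n$. For all $j$ we then have
\[
p_j+q_j=k_j,\qquad p_jq_j=\tfrac13(k_j^2-1), \tag{5.1}
\]
so that $(1\pm p_j)(1\pm q_j)=\frac13(1\pm k_j)(2\pm k_j)$. This proves the first formula.

From $G_y=\psi\psi^T$ and $G_\tau=\psi_\tau\psi_\tau^T$ we obtain $(\ln\det G)_{y\tau}=1-h^2$. By (3.3) and (3.4), $(u+u_x)^2x_y=h^2$. Hence
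\[
I_1=\int_{-\infty}^\infty(h^2-x_y)\,dy=I_0-\Big[(\ln\det G)_\tau\Big]_{y=-\infty}^{y=+\infty}.
\]
The rescaling in the proof of proposition 3.1 shows that $(\ln\det G)_\tau\to2\sum_i1/z_i$ at either end. The bracket therefore equals $2\sum_j(1/p_j+1/q_j)$, and (5.1) completes the proof. \qedbox

\section*{6. Concluding remarks}

We have shown that the $N$-soliton solution of the Novikov equation belongs to a much larger family of explicit global solutions. Positivity of a Gram matrix excludes blow-up of the parametric representation. The quadratic identities (2.13) exclude loops and all singularities other than the cusp (3.2). Within the complexified $N$-soliton formula, this positivity is also necessary for the tau-functions to be free of zeros.

Some questions are not addressed here. We have not proved uniqueness of conservative solutions on a nonzero background. The peakon limit has been established locally uniformly and without a rate. Nor do we claim that every peakon--antipeakon configuration arises in theorem 4.3, since the poles there are required to stay off the imaginary axis.

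\section*{Appendix. Proof of (4.4)}

For lists of row variables $z_i$ and column variables $z_i'$, Cauchy's formula reads
\[
\det\left(\frac1{z_i+z_j'}\right)=\frac{\prod_{i<j}(z_i-z_j)(z'_i-z'_j)}{\prod_{i,j}(z_i+z'_j)}. \tag{A.1}
\]
We associate with the two lists the function $\varrho(\zeta)=\prod_i(\zeta-z_i)/(\zeta+z_i')$. In the {\it base configuration}, both lists consist of the $\mu_j$ with $j\in J_1$, and we write $\varrho=\varrho_0$.

For each $j\in J_2$, interchange the two corresponding columns of $\mathcal G$, so that $b_j$ stands on the diagonal. Expand the determinant in the $b_j$, and multilinearly in the rows and columns with $j\in J_1$. The terms are indexed by the subsets $S\subset\{1,\dots,2N\}$. Each is a multiple of the determinant (A.1) obtained from the base configuration by one operation for each $\alpha\in S$:
\begin{itemize}
\item[(a)] if $j\in J_1$ and $\alpha=2j-1$, replace the row variable $\mu_j=-Q_\alpha$ by $P_\alpha$;
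\item[(b)] if $j\in J_1$ and $\alpha=2j$, replace the column variable $\mu_j=-P_\alpha$ by $Q_\alpha$;
\item[(c)] if $j\in J_2$, adjoin the row variable $P_\alpha$ and the column variable $Q_\alpha$.
\end{itemize}
Each operation also contributes the factor $e_{p_j}e_{q_j}=e^{\xi_j}/C_j$. It contributes $c_j$ in cases (a) and (b), and $1/b_j$ in case (c).

By (A.1), the operation multiplies the Cauchy determinant by $\tilde\varrho(P_\alpha)/\tilde\varrho(-Q_\alpha)$ in cases (a) and (b). Here $\tilde\varrho$ is the current $\varrho$ with the factor of the removed variable deleted. In case (c), the multiplier is $\varrho(P_\alpha)/(k_j\varrho(-Q_\alpha))$. In every case, $\varrho$ itself is multiplied by $(\zeta-P_\alpha)/(\zeta+Q_\alpha)$. Consequently, performing the operation $\alpha'$ first changes the multiplier of the operation $\alpha$ by the factor
\[
\frac{P_\alpha-P_{\alpha'}}{P_\alpha+Q_{\alpha'}}\cdot\frac{Q_\alpha-Q_{\alpha'}}{Q_\alpha+P_{\alpha'}}=K_{\alpha\alpha'} .
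\]
Hence $\det\mathcal G=\Delta\,g[w]$. Here $\Delta$ is the term with $S=\emptyset$, a nonzero constant times $\prod_{j\in J_1}e_{\mu_j}^2$, and $w_j$ is the weight of a single operation. The two operations attached to $j$ have the same weight.

Using $\varrho_0(-\zeta)=1/\varrho_0(\zeta)$ in case (c), we find that $g[w]=g_2$ provided that
\[
\frac{2(1+k_j)}{2-k_j}\,C_j=
\begin{cases}
\displaystyle c_j\prod_{i\in J_1\setminus\{j\}}\frac{\nu_j-\mu_i}{\mu_j-\mu_i}\prod_{i\in J_1}\frac{\mu_j+\mu_i}{\nu_j+\mu_i}, & j\in J_1,\\[4mm]
\displaystyle\frac{|\varrho_0(p_j)|^2}{k_jb_j}, & j\in J_2 .
\end{cases} \tag{A.2}
\]
These relations determine nonzero $c_j$ and $b_j$ with the properties stated after (4.4).

For $\hat{\mathcal G}$, the base configuration contains the additional row and column variable $1$. This multiplies $\Delta$ by $\frac12\beta^2e_1^2$, and $\varrho_0$ by $(\zeta-1)/(\zeta+1)$. Each weight is therefore multiplied by
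\[
\frac{(1-p_j)(1-q_j)}{(1+p_j)(1+q_j)}=\frac{(1-k_j)(2-k_j)}{(1+k_j)(2+k_j)},
\]
which converts $g_2$ into $g_1$. This proves (4.4). \qedbox

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item Novikov V 2009 Generalizations of the Camassa--Holm equation {\it J. Phys. A: Math. Theor.} {\bf 42} 342002
\item Hone A N W and Wang J P 2008 Integrable peakon equations with cubic nonlinearity {\it J. Phys. A: Math. Theor.} {\bf 41} 372002
\item Hone A N W, Lundmark H and Szmigielski J 2009 Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation {\it Dynamics of PDE} {\bf 6} 253--89
\item Chang X-K, Hu X-B, Li S-H and Zhao J-X 2017 An application of Pfaffians to multipeakons of the Novikov equation and the finite Toda lattice of BKP type, arXiv:1712.00965
\item Kardell M and Lundmark H 2016 Peakon--antipeakon solutions of the Novikov equation, in Kardell M {\it New Phenomena in the World of Peaked Solitons} PhD thesis, Link\"oping University
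\item Chen G, Chen R M and Liu Y 2015 Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation, arXiv:1509.08569
\item Matsuno Y 2013 Smooth multisoliton solutions and their peakon limit of Novikov's Camassa--Holm type equation with cubic nonlinearity {\it J. Phys. A: Math. Theor.} {\bf 46} 365203 (arXiv:1305.6728)
\item Pan C and Yi Y 2015 Some extensions on the soliton solutions for the Novikov equation with cubic nonlinearity {\it J. Nonlinear Math. Phys.} {\bf 22} 308--20
\item Wu L, Li C and Li N 2019 Soliton solutions to the Novikov equation and a negative flow of the Novikov hierarchy {\it Appl. Math. Lett.} {\bf 87} 134--40
\item Boutet de Monvel A, Shepelsky D and Zielinski L 2016 A Riemann--Hilbert approach for the Novikov equation {\it SIGMA} {\bf 12} 095
\item Yang Y and Fan E 2021 Long-time asymptotic behavior for the Novikov equation in solitonic regions of space time, arXiv:2105.10085
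\item Matsuno Y 2007 The peakon limit of the $N$-soliton solution of the Camassa--Holm equation {\it J. Phys. Soc. Japan} {\bf 76} 034003
\item Dong F and Zhou L 2018 Convergence of the dispersion Camassa--Holm $N$-soliton, arXiv:1803.07236
\item Feng B-F, Maruno K and Ohta Y 2012 On the tau-functions of the Degasperis--Procesi equation, arXiv:1207.5347
\item Loris I 1999 On reduced CKP equations {\it Inverse Problems} {\bf 15} 1099--109
\item Liu S, Luo Z and Yin Z 2026 A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum, arXiv:2612.12294
\item Brockett R W 1976 Some geometric questions in the theory of linear systems {\it IEEE Trans. Automat. Control} {\bf 21} 449--55
\end{enumerate}

\end{document}
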